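\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\SL{{\rm SL}(2,\R)}
\def\AdS{{\rm AdS}}
\def\K{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\D{\mathcal{D}}

\begin{document}

\title[Null Curves in the Anti-de Sitter $3$-Space and the KdV Equation]{Null Curves in the Anti-de Sitter $3$-Space and the KdV Equation: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Musso and P\'ampano relating the LIEN flow on null curves in the anti-de Sitter $3$-space ($\AdS$) to the KdV equation. We write the flow as $\partial_t\gamma=2\gamma'''-6\kappa\gamma'$ and obtain each half of the theorem by differentiating three times. The structure equations of the frame manifold and its spin covering are not needed. The same argument applies to the whole KdV hierarchy.
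\end{abstract}

\maketitle

\section{Introduction}

The Korteweg-De Vries (KdV) equation
\begin{equation}\label{KdV}
\partial_t\kappa+\partial_s^3\kappa-6\kappa\,\partial_s\kappa=0
\end{equation}
is the compatibility condition of a linear system depending on a spectral parameter, and much of its theory rests on this fact (\cite{GGKM,L,ZF}). In geometry, it governs the curvature of several kinds of moving curves. Examples are star-shaped curves in the centro-affine plane (\cite{P,TW}) and null curves in the Lorentz-Minkowski $3$-space (\cite{AGL1,MN}).

Musso and P\'ampano (\cite{MP1}) added to this list the null curves of the anti-de Sitter $3$-space ($\AdS$). Their main result, \cite[Theorem 4.2]{MP1}\footnote{Numbers and formulas quoted from \cite{MP1} refer to the arXiv version of November 2023.}, has two parts. First, if a null curve moves by the \emph{LIEN flow}, then its bending $\kappa$ solves \eqref{KdV}. Second, every solution of \eqref{KdV} is the bending of the solution $E_1E_{-1}^{-1}$ of the flow, where $E_\lambda$ denotes the extended frame of $\kappa$. This theorem underlies their study of special solutions in \cite{MP1} and of B\"acklund transformations in \cite{MP2}.

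The proof in \cite{MP1} uses moving frames, as does that of Musso and Nicolodi in the flat case (\cite{MN}). For the first part, the time derivative of the Cartan frame is written as a $4\times4$ matrix with three unknown entries. These entries, and then \eqref{KdV}, are extracted from a compatibility equation in the six-dimensional Lie algebra $\mathfrak{so}(2,2)$. The second part uses the covering of the manifold of Cartan frames by $\SL\times\SL$, the pull-back of the Maurer-Cartan form under this covering, and the resulting spinorial Frenet equations. A related method is that of del Amor, Gim\'enez and Lucas, who find the variation of the curvatures of a null curve from the variations of the successive frame vectors (see \cite[Section 3]{AGL2} for $4$-dimensional space forms).

In this paper we prove the theorem without these tools. The point is that the bending is a multiple of $\langle\gamma''',\gamma'''\rangle$, so its evolution is given by the single inner product $\langle\partial_t\gamma''',\gamma'''\rangle$, and there are no unknowns to solve for. Section 2 fixes the model of $\AdS$. In Section 3 we tabulate the inner products of the derivatives of a null curve and read off a fourth order linear equation (Lemma \ref{table}). In Section 4 we construct the extended frames and prove both parts of the theorem (Theorem \ref{main}). Section 5 compares the two proofs, and the Appendix treats the higher order flows. The proof of Theorem \ref{main} assumes only the basic theory of linear ordinary differential equations.

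The statements, including the formula $E_1E_{-1}^{-1}$, are due to Musso and P\'ampano, and the Lax pair is classical. Commuting the two partial derivatives to find the evolution of a curvature is also a standard device (see, for instance, \cite{AGL2,LP}). Our contribution is the shorter argument which results from applying it to the derivatives of the curve in place of its frame.

\section{Anti-de Sitter $3$-Space}

In this section we will fix the conventions, which agree with those of \cite{MP1}.

Let $\R^{2,2}$ be the space of real $2\times2$ matrices with the inner product determined by $\langle X,X\rangle=-\det X$. Then $\AdS$ is the quadric $\langle X,X\rangle=-1$, that is, $\SL$, with the induced Lorentzian metric. We orient $\R^{2,2}$ by the basis
$$
P_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
P_2=\begin{pmatrix}0&\sqrt2\\0&0\end{pmatrix},\quad
P_3=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
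P_4=\begin{pmatrix}0&0\\\sqrt2&0\end{pmatrix},
$$
and we time-orient $\AdS$ so that the null vector $P_2$ is future-directed at the point $P_1$.

For $A,C\in\SL$, the linear map $X\longmapsto AXC^{-1}$ preserves determinants and is therefore an isometry. Since $\SL$ is connected, it also preserves the orientation and the time orientation.

\section{Geometry of Null Curves}

In this section we will recall the invariants of a null curve and prove the one lemma about them that we need. All maps are smooth, $J$ and $I$ are open intervals, and a prime denotes the derivative with respect to $s\in J$.

A curve $\gamma:J\longrightarrow\R^{2,2}$ is a \emph{null curve in $\AdS$, parameterized by the proper time and with bending $\kappa$}, if
\begin{equation}\label{null}
\langle\gamma,\gamma\rangle=-1\,,\quad
\langle\gamma',\gamma'\rangle=0\,,\quad
\langle\gamma'',\gamma''\rangle=4\,,\quad
\langle\gamma''',\gamma'''\rangle=-16\kappa\,.
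\end{equation}
Its \emph{Cartan frame} is $\{\gamma,T,N,B\}$, where
\begin{equation}\label{TNB}
T=\frac{\gamma'}{\sqrt2}\,,\qquad N=\frac{\gamma''}{2}\,,\qquad B=\frac{2\kappa\gamma'-\gamma'''}{2\sqrt2}\,.
\end{equation}
As in \cite{MP1}, the term \emph{null curve} will mean a curve which satisfies \eqref{null}, has no inflection points ($\gamma'\wedge\gamma''\neq0$), is future-directed, and has a positively oriented Cartan frame.

\begin{lem}\label{table}
If $\gamma$ satisfies \eqref{null}, then the inner products of its derivatives are
\begin{equation}\label{gram}
\begin{array}{c|cccc|c}
\langle\cdot,\cdot\rangle&\gamma&\gamma'&\gamma''&\gamma'''&\gamma''''\\ \hline
\gamma&-1&0&0&0&4\\
\gamma'&0&0&0&-4&0\\
\gamma''&0&0&4&0&16\kappa\\
\gamma'''&0&-4&0&-16\kappa&-8\kappa'
\end{array}
\end{equation}
Moreover, $\{\gamma,\gamma',\gamma'',\gamma'''\}$ is a basis of $\R^{2,2}$ and
\begin{equation}\label{ode}
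\gamma''''=4\kappa\gamma''+2\kappa'\gamma'-4\gamma\,.
\end{equation}
\end{lem}

\begin{proof}
Put $g_{ij}=\langle\gamma^{(i)},\gamma^{(j)}\rangle$. The main diagonal of \eqref{gram} is \eqref{null}, the next one is $g_{i,i+1}=g_{ii}'/2$, and the others follow in turn from $g_{i,j+1}=g_{ij}'-g_{i+1,j}$. The $4\times4$ block has determinant $64$, so $\{\gamma,\gamma',\gamma'',\gamma'''\}$ is a basis. By the table, the two sides of \eqref{ode} have the same inner products with this basis.
\end{proof}

\section{The LIEN Flow and the KdV Equation}

In this section we will prove the theorem (Subsection 4.2). Its statement involves the extended frames, so we first include the classical verification that they exist (Subsection 4.1).

\subsection{Extended Frames}

Given functions $\kappa,c:J\times I\longrightarrow\R$ and $\lambda\in\R$, put
\begin{equation}\label{KP}
\K_\lambda=\begin{pmatrix}0&\kappa+\lambda\\1&0\end{pmatrix},\qquad
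\cP_\lambda=\begin{pmatrix}-c'/2&(\kappa+\lambda)c-c''/2\\c&c'/2\end{pmatrix}.
\end{equation}
Since
$$
[\K_\lambda,\cP_\lambda]=\begin{pmatrix}c''/2&(\kappa+\lambda)c'\\-c'&-c''/2\end{pmatrix},
$$
the equation $\partial_t\K_\lambda=\cP_\lambda'+[\K_\lambda,\cP_\lambda]$ reduces to its upper right entry,
\begin{equation}\label{zc}
\partial_t\kappa=\kappa'c+2(\kappa+\lambda)c'-c'''/2\,.
\end{equation}
If \eqref{zc} holds, there is a map $E_\lambda:J\times I\longrightarrow\SL$ such that
\begin{equation}\label{E}
E_\lambda'=E_\lambda\K_\lambda\,,\qquad \partial_tE_\lambda=E_\lambda\cP_\lambda\,.
\end{equation}
Indeed, starting from a value in $\SL$, solve the second equation along one line $s=s_0$, and then the first along every line $t={\rm const}$. The determinant remains $1$ because the matrices \eqref{KP} are traceless. The difference $Z=\partial_tE_\lambda-E_\lambda\cP_\lambda$ satisfies $Z'=Z\K_\lambda$ and vanishes at $s=s_0$, so $Z=0$.

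For the rest of this section we take $c=2\kappa-4\lambda$. Then \eqref{zc} is the KdV equation \eqref{KdV} for every $\lambda$, and
\begin{equation}\label{P}
\cP_\lambda=\begin{pmatrix}-\kappa'&-\kappa''+2\kappa^2-2\lambda\kappa-4\lambda^2\\2\kappa-4\lambda&\kappa'\end{pmatrix}.
\end{equation}
Any $\SL$-valued solution $E_\lambda$ of \eqref{E} is called an \emph{extended frame} of $\kappa$ with spectral parameter $\lambda$.

\subsection{The LIEN Flow}

A family of null curves $\gamma:J\times I\longrightarrow\AdS$, with bending $\kappa(s,t)$, is a solution of the \emph{LIEN flow} if $\partial_t\gamma=-2\sqrt2\,(\kappa T+2B)$. By \eqref{TNB}, this equation reads
\begin{equation}\label{LIEN}
\partial_t\gamma=2\gamma'''-6\kappa\gamma'\,.
\end{equation}

\begin{thm}[{Musso and P\'ampano, \cite[Theorem 4.2]{MP1}}]\label{main}
The bending of every solution $\gamma:J\times I\longrightarrow\AdS$ of the LIEN flow satisfies the KdV equation \eqref{KdV}.

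Conversely, let $\kappa:J\times I\longrightarrow\R$ be a solution of \eqref{KdV}, and let $E_1$ and $E_{-1}$ be extended frames of $\kappa$ with spectral parameters $1$ and $-1$. Then $\gamma=E_1E_{-1}^{-1}$ is a solution of the LIEN flow, and its bending is $\kappa$.
\end{thm}

\begin{proof}
Differentiate \eqref{LIEN} three times with respect to $s$, using \eqref{ode} in the first step only:
\begin{align*}
\tfrac12\,\partial_t\gamma'&=\kappa\gamma''-\kappa'\gamma'-4\gamma\,,\\
\tfrac12\,\partial_t\gamma''&=\kappa\gamma'''-(\kappa''+4)\gamma'\,,\\
\tfrac12\,\partial_t\gamma'''&=\kappa\gamma''''+\kappa'\gamma'''-(\kappa''+4)\gamma''-\kappa'''\gamma'\,.
\end{align*}
Take the inner product of the last line with $\gamma'''$. The left side becomes $\frac14\partial_t\langle\gamma''',\gamma'''\rangle$, and the last row of \eqref{gram} gives
$$
-4\,\partial_t\kappa=-8\kappa\kappa'-16\kappa\kappa'+4\kappa'''\,.
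$$
This is \eqref{KdV}.

For the converse, put $\Phi(X)=E_1XE_{-1}^{-1}$. At each $(s,t)$ this is an isometry of $\R^{2,2}$ preserving both orientations (Section 2). If $X$ is a constant matrix, \eqref{E} gives $\Phi(X)'=\Phi(\K_1X-X\K_{-1})$. Applying this rule three times, starting from $\gamma=\Phi({\rm Id})$, we get
\begin{equation}\label{jets}
\gamma'=\Phi\begin{pmatrix}0&2\\0&0\end{pmatrix},\qquad
\gamma''=\Phi\begin{pmatrix}-2&0\\0&2\end{pmatrix},\qquad
\gamma'''=\Phi\begin{pmatrix}0&4\kappa\\-4&0\end{pmatrix}.
\end{equation}
These matrices have determinants $0$, $-4$ and $16\kappa$, so \eqref{null} holds. By \eqref{TNB}, the Cartan frame is the image of $\{P_1,P_2,P_3,P_4\}$ under $\Phi$. Hence each curve $\gamma(\cdot,t)$ has no inflection points, is future-directed and has a positively oriented frame, so it is a null curve with bending $\kappa(\cdot,t)$. Finally, by \eqref{E}, \eqref{P} and \eqref{jets},
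$$
\partial_t\gamma=\Phi(\cP_1-\cP_{-1})=\Phi\begin{pmatrix}0&-4\kappa\\-8&0\end{pmatrix}=2\gamma'''-6\kappa\gamma'\,,
$$
which is \eqref{LIEN}.
\end{proof}

\begin{remark}
The first part of the proof does not depend on the curvature of the ambient space. In the de Sitter $3$-space, $\langle\gamma,\gamma\rangle=1$ and the last term of \eqref{ode} changes sign. In the Lorentz-Minkowski $3$-space, one deletes the row and the column of $\gamma$ from \eqref{gram}, and that term disappears. In the formula for $\partial_t\gamma'''$ this changes only the coefficient of $\gamma''$, which is orthogonal to $\gamma'''$. So \eqref{LIEN} induces \eqref{KdV} in these spaces as well (cf. \cite{AGL1,MN}).
\end{remark}

\section{Discussion}

We have proved Theorem \ref{main} with the hypotheses and conclusions it has in \cite{MP1}. The Cartan frame served only to define the flow and the orientation of a curve, and it was never differentiated.

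Equation \eqref{ode} is the Frenet system of \cite{MP1} with the frame eliminated. The gain comes from using it just once, after which the flow equation can be differentiated as it stands. One inner product then replaces the $\mathfrak{so}(2,2)$-valued compatibility equation and the determination of its three unknown functions. In the converse, formula \eqref{jets} replaces the spin covering, the pull-back of the Maurer-Cartan form and the spinorial Frenet equations. That formula shows both that $E_1E_{-1}^{-1}$ is a family of null curves with the right bending and that it moves by the flow.

The spinor frame and the associated pairs of star-shaped curves remain useful for the closure problems studied in \cite{MP1}, which we have not revisited.

\section*{Appendix. The Higher Order Flows}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

In this appendix we will apply the same argument to the hierarchy of \cite[Appendix B]{MP1}. Nothing here is used in the proof of Theorem \ref{main}.

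Put $\D f=f'''-4\kappa f'-2\kappa'f$. The KdV hierarchy is defined by the Lenard sequence (\cite{GGKM}). This is the sequence of polynomials $p_n$ in $\kappa,\kappa',\kappa'',\dots$, without constant term, such that $p_1=\kappa$ and $p_{n+1}'=\D p_n$. For $n\geq0$, the \emph{$n$-th KdV equation} is $\partial_t\kappa+p_{n+1}'=0$.

Define $c_0(\lambda)=-1$ and $c_n(\lambda)=2p_n+4\lambda c_{n-1}(\lambda)$. Then
\begin{equation}\label{rec}
\D c_n-4\lambda c_n'=2p_{n+1}'\,.
\end{equation}
Indeed, both sides equal $2\kappa'$ for $n=0$. For $n\geq1$ the left side is, by induction, $2\D p_n-8\lambda p_n'+8\lambda p_n'=2p_{n+1}'$.

Fix $n$, and put $a=c_n(1)+c_n(-1)$ and $b=c_n(1)-c_n(-1)$. The difference and the sum of the equations \eqref{rec} for $\lambda=\pm1$ are
\begin{equation}\label{ab}
\D b=4a'\,,\qquad \D a-4b'=4p_{n+1}'\,.
\end{equation}
The \emph{$n$-th LIEN flow}\footnote{For $n\geq1$, $c_n(1)$ and $c_n(-1)$ are the polynomials $\mathfrak{r}_n$ and $\mathfrak{q}_n$ of \cite{MP1}. We read the misprinted recursion for the latter as $\mathfrak{q}_n=2\mathfrak{p}_n-4\mathfrak{q}_{n-1}$, which reproduces the second flow displayed there. For $n=0$, \cite{MP1} has $\partial_t\gamma=2\gamma'$. We have rescaled time to get $\partial_t\gamma=-\gamma'$, which matches $\partial_t\kappa+\kappa'=0$.} is
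\begin{equation}\label{LIENn}
\partial_t\gamma=\frac{1}{\sqrt2}\Big(a+\kappa b-\frac{b''}{2}\Big)T+\frac{b'}{2}\,N+\frac{b}{\sqrt2}\,B\,.
\end{equation}
For $n=1$ we have $a=4\kappa$ and $b=-8$, which gives \eqref{LIEN}.

\begin{thmA}[{Musso and P\'ampano, \cite[Appendix B]{MP1}}]
The bending of every solution of \eqref{LIENn} satisfies the $n$-th KdV equation. Conversely, every solution $\kappa:J\times I\longrightarrow\R$ of the $n$-th KdV equation is the bending of a solution of \eqref{LIENn}, which is unique up to an isometry preserving the orientation and the time orientation.
\end{thmA}

\begin{proof}
Substitute \eqref{TNB} in \eqref{LIENn} and differentiate three times, using \eqref{ode} and $\D b=4a'$ in the first differentiation:
\begin{equation}\label{jetsn}
\begin{aligned}
4\,\partial_t\gamma&=(2a+4\kappa b-b'')\gamma'+b'\gamma''-b\gamma'''\,,\\
2\,\partial_t\gamma'&=a\gamma''+(a'-\tfrac12\D b)\gamma'+2b\gamma=a\gamma''-a'\gamma'+2b\gamma\,,\\
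2\,\partial_t\gamma''&=a\gamma'''+(2b-a'')\gamma'+2b'\gamma\,,\\
2\,\partial_t\gamma'''&=a\gamma''''+a'\gamma'''+(2b-a'')\gamma''+(4b'-a''')\gamma'+2b''\gamma\,.
\end{aligned}
\end{equation}
By \eqref{gram} and \eqref{ab}, the inner product of the last line with $\gamma'''$ is
$$
-16\,\partial_t\kappa=-8\kappa'a-16\kappa a'-16b'+4a'''=4(\D a-4b')=16\,p_{n+1}'\,.
$$
This is the $n$-th KdV equation.

Conversely, take $c=c_n(\lambda)$ in \eqref{KP}. By \eqref{rec}, equation \eqref{zc} is the $n$-th KdV equation, so \eqref{E} has solutions $E_{\pm1}$. Define $\Phi$ and $\gamma=E_1E_{-1}^{-1}$ as before. Formula \eqref{jets} involves only $\K_{\pm1}$, so $\gamma$ is again a family of null curves with bending $\kappa$ and Cartan frame $\{\Phi(P_j)\}$. Moreover,
$$
\partial_t\gamma=\Phi(\cP_1-\cP_{-1})=\Phi\begin{pmatrix}-b'/2&a+\kappa b-b''/2\\b&b'/2\end{pmatrix},
$$
which is \eqref{LIENn}.

For uniqueness, regard $W=(\gamma,\gamma',\gamma'',\gamma''')$ as an isomorphism $\R^4\longrightarrow\R^{2,2}$. By \eqref{ode} and \eqref{jetsn}, $W^{-1}dW$ depends only on $\kappa$. If $\widetilde\gamma$ is another solution with bending $\kappa$, then $L=\widetilde WW^{-1}$ is therefore constant, and $\widetilde\gamma=L\gamma$. By \eqref{gram}, $L$ is an isometry. By \eqref{TNB}, it maps one Cartan frame to the other, so it preserves both orientations.
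\end{proof}

\end{document}
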